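\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[numbers,sort&compress]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}[1]{{\bf 1}_{\{#1\}}}
\newcommand{\dist}{\mathsf d}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calI}{\mathcal I}
\newcommand{\calN}{\mathcal N}
\newcommand{\calX}{\mathcal X}
\newcommand{\calG}{\mathcal G}
\newcommand{\frg}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\newcommand{\what}{\widehat}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Equations driven by reversible walks]{Differential equations driven by reversible walks and Karlin stable processes}
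\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\begin{abstract}
For antisymmetric additive functionals of stationary reversible Markov chains, Young's threshold $p=2$ can be replaced by $p=4$. If such processes converge in the Skorokhod topology and have tight $p$-variation for some $p<4$, then the solutions of the differential equations they drive also converge, and the limit is a function of the limit of the drivers. No moment, continuity, mixing or scaling assumption is made, and the value $4$ is optimal. With a higher-order version of this theorem we find the scaling limits of equations driven by the aggregated model of Shen, Wang and Zhang. For $\beta/\alpha>1/4$ the limit is a rough equation driven by Karlin stable processes. For $\beta/\alpha\le1/4$ it is a diffusion along Lie brackets, with random diffusivities when $\alpha<2$.
\end{abstract}
\maketitle

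\section{Introduction and main results}

\subsection{Karlin stable processes and the aggregated model}
Let $\alpha\in(0,2]$ and $\beta\in(0,1)$. The Karlin stable process $\zeta_{\alpha,\beta}$ of \citep{DW,DSW} is the symmetric $\alpha$-stable process with
\[
\E\exp\Big(i\sum_{j}\lambda_j\zeta_{\alpha,\beta}(t_j)\Big)=\exp\Big(-\frac{\beta}{\Gamma(1-\beta)\mathsf C_\alpha}\int_0^\infty\E\Big|\sum_j\lambda_j\ind{\Pi(t_jq)\text{ odd}}\Big|^\alpha q^{-\beta-1}dq\Big).
\]
Here $\Pi$ is a standard Poisson process, $\mathsf C_2=2$, and $1/\mathsf C_\alpha=\int_0^\infty x^{-\alpha}\sin x\,dx$ for $\alpha<2$. The process has stationary increments and is self-similar with index
\[
H:=\beta/\alpha .
\]
For $\alpha=2$ it is a multiple of fractional Brownian motion.

Extending a construction of Enriquez \citep{Enr}, Shen, Wang and Zhang \citep{SWZ} obtained $\zeta_{\alpha,\beta}$ by aggregating two-state Markov chains. Their model has the following ingredients. The variable $q$ has density $x^{-\rho}L(1/x)$ on $(0,1)$, with $\rho<1$ and $L$ slowly varying. The variable $\calX$ is symmetric and independent of $q$. Either $\alpha<2$ and $\P(|\calX|>x)\sim C_\calX x^{-\alpha}$, or $\alpha=2$ and $\E\calX^2=C_\calX$, where $0<C_\calX<\infty$. A parameter $\alpha'>0$ and integers $m_n$ satisfy
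\begin{equation}\label{eq:model}
\beta=\frac\alpha{\alpha'}-1+\rho\in(0,1),\qquad m_nL(n)n^{\rho-1}\to\infty .
\end{equation}
Take i.i.d.\ copies $(\calX_i,q_i)$. Given these, let $\tau_i(l)$ count the successes in the first $l$ of a sequence of Bernoulli$(q_i)$ trials, independently over $i$. Set
\[
\what S_n(t):=\sum_{i=1}^{m_n}\frac{\calX_i}{q_i^{1/\alpha'}}\ind{\tau_i(\lfloor nt\rfloor)\text{ odd}},\qquad a_n:=\Big(C_\calX\frac{\Gamma(1-\beta)}\beta n^\beta m_nL(n)\Big)^{1/\alpha}.
\]
By \citep[Theorem 1.1]{SWZ},
\begin{equation}\label{eq:SWZ}
\{\what S_n(t)/a_n\}_{t\in[0,1]}\xrightarrow{f.d.d.}\{\zeta_{\alpha,\beta}(t)\}_{t\in[0,1]} .
\end{equation}

From now on $\what S_n$ and $\zeta_{\alpha,\beta}$ denote vectors of $d\ge2$ independent copies. We ask whether the model approximates its limit as a \emph{noise}, that is, whether \eqref{eq:SWZ} carries over to nonlinear equations $dY=\sum_aV_a(Y)\,dX^a$. For general drivers, convergence carries over under a bound on the $p$-variation with $p<2$, and can fail at $p=2$. Beyond this threshold one must control iterated integrals \citep{Lyo}. For $\alpha<2$ this is awkward here, because the limit has infinite variance and jumps, and its increments are dependent. We show that reversibility of the underlying chain provides the missing control.

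\subsection{Reversible walks}
Let $\frg^N=\frg_1\oplus\dots\oplus\frg_N$ be the free step-$N$ nilpotent Lie algebra generated by $e_1,\dots,e_d$, and let $G^N=\exp\frg^N$. Thus $G^1=\R^d$, and an element of $G^2$ records an increment together with its L\'evy areas. We write $|g|$ for the Carnot--Carath\'eodory norm and $\dist(g,h)=|g^{-1}h|$. Then $|\exp(z_1+\dots+z_N)|$ is comparable to $\sum_j|z_j|^{1/j}$; see \citep{FV} for background. The $p$-variation of $x:[0,1]\to G^N$ is
\[
\|x\|_p:=\sup_{t_0<\dots<t_k}\Big(\sum_i\dist(x(t_{i-1}),x(t_i))^p\Big)^{1/p}.
\]
Spaces $D$ of c\`adl\`ag paths on $[0,1]$ carry the Skorokhod $J_1$ topology.

Let $(g_i)_{i\ge0}$ be a random sequence in $G^N$ with $g_0=1$ and steps $s_i:=g_{i-1}^{-1}g_i$. We call it a \emph{reversible walk} if there are random elements $\xi_i$ of a standard Borel space and a kernel $P$ such that
\begin{enumerate}[(R1)]
\item given $(\xi_k,g_k)_{k<i}$, the pair $(\xi_i,s_i)$ has law $P(\xi_{i-1},\cdot)$;
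\item $(\xi_0,\xi_1,s_1)$ and $(\xi_1,\xi_0,s_1^{-1})$ have the same law.
\end{enumerate}
The basic example in $\R^d$ is $g_i=f(\xi_i)-f(\xi_0)$, where $\xi$ is a stationary reversible Markov chain, not necessarily ergodic, and $f$ is measurable. The aggregated model is of this form. Symmetric random walks are reversible walks too. If $(g_i)$ is a reversible walk, then so is $(g_{il})_{i\ge0}$ for every $l$.

Let $V_1,\dots,V_d$ be vector fields on $\R^e$ that are bounded together with all their derivatives, and fix $y_0\in\R^e$. For $z\in\frg^N$, define $V_z$ by substituting $V_a$ for $e_a$ in every bracket. Let $x$ be a c\`adl\`ag step path in $G^N$ that starts at $1$ and has jumps $\exp z_1,\exp z_2,\dots$. We attach to it two step paths with the same jump times.
\begin{itemize}
\item The \emph{lift} $\calS_j(x)$, for $j\ge N$, has jumps $\exp z_1,\exp z_2,\dots$, now multiplied in $G^j$.
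\item The \emph{solution} $\calI(x)$ starts at $y_0$, and at the $i$-th jump it moves by the time-one flow of $V_{z_i}$.
\end{itemize}
For $N=1$, the lift collects the iterated integrals of the polygon through the values of $x$, and $\calI(x)$ solves the ordinary differential equation driven by this polygon. For any path $X$ we write $X^{[k]}(t):=X(\lfloor kt\rfloor/k)$.

\subsection{Main results}
The first theorem concerns arbitrary reversible walks. Its main case is $N=1$, where the condition on $p$ reads $p<4$.

\begin{Thm}\label{thm:1}
Let $N\ge1$ and $1\le p<2(N+1)$. For each $n$, let $g^{(n)}$ be a reversible walk in $G^N$ and put $X_n(t):=g^{(n)}_{\lfloor nt\rfloor}$. Assume that $X_n\Rightarrow X$ in $D$ and that $\{\|X_n\|_p\}_n$ is tight. Then, for every $j>N$, the limits
\[
\calS_j(X):=\lim_{k\to\infty}\calS_j(X^{[k]}),\qquad \calI(X):=\lim_{k\to\infty}\calI(X^{[k]})
\]
exist in probability in $D$, the sequence $\{\|\calS_j(X_n)\|_{p'}\}_n$ is tight for every $p'>p$, and
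\[
(\calS_j(X_n),\calI(X_n))\Rightarrow(\calS_j(X),\calI(X))\quad\text{in }D([0,1],G^j\times\R^e).
\]
\end{Thm}

In Lyons' theory, a path of finite $p$-variation must be supplied with its iterated integrals of all orders up to $p$. Theorem \ref{thm:1} says that for reversible walks the orders up to $p/2$ suffice. Taking $X_n=X^{[n]}$ gives a Wong--Zakai theorem.

\begin{Coro}\label{coro:WZ}
Let $\xi$ be a stationary reversible Markov process, and suppose that $X(t)=f(\xi_t)-f(\xi_0)\in\R^d$ is c\`adl\`ag. If $\|X\|_p<\infty$ almost surely for some $p<4$, then the iterated integrals of all orders of the polygonal approximations of $X$ on the grids $k^{-1}\mathbb Z$ converge in probability. So do the solutions of the equations driven by these polygons.
\end{Coro}

The second theorem treats the aggregated model. Define
\begin{equation}\label{eq:v}
v(q,q'):=\frac{q(1-q)q'(1-q')}{4(q+q'-2qq')},\qquad c_\alpha:=\int_\R\frac{ds}{(8\cosh(s/2))^{\alpha/2}} .
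\end{equation}
Below, $\{\Gamma^a_i\}_i$ and $\{\Gamma_i^{ab}\}_i$ are the arrival times of standard Poisson processes, the $q^a_i$ are copies of $q$, and the $W^{ab}$ are standard Brownian motions. All of these are independent.

\begin{Thm}\label{thm:2}
Consider the aggregated model under \eqref{eq:model}.
\begin{enumerate}[(i)]
\item If $H>1/4$, then $(\what S_n/a_n,\calI(\what S_n/a_n))\Rightarrow(\zeta_{\alpha,\beta},\calI(\zeta_{\alpha,\beta}))$ in $D$.
\end{enumerate}
In each of the next two cases, $\what S_n/b_n\Rightarrow0$ and $\calI(\what S_n/b_n)\Rightarrow Y$ in $D$, where $Y$ solves the Stratonovich equation
\begin{equation}\label{eq:SDE}
dY=\sum_{a<b}\sqrt{\Lambda^{ab}}\,[V_a,V_b](Y)\circ dW^{ab},\qquad Y(0)=y_0 .
\end{equation}
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item $H<1/4$. Here $b_n=n^{1/4}(C_\calX m_n)^{1/\alpha}$, and
\[
\Lambda^{ab}=\sum_{i,k\ge1}\frac{v(q_i^a,q_k^b)}{(\Gamma_i^a\Gamma_k^b)^{2/\alpha}(q_i^aq_k^b)^{2/\alpha'}}\ \text{ if }\alpha<2,\qquad
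\Lambda^{ab}=\E\frac{v(q_1^a,q_1^b)}{(q_1^aq_1^b)^{2/\alpha'}}\ \text{ if }\alpha=2 .
\]
\item $H=1/4$, and $L$ is bounded with a limit $L_\infty>0$ at infinity. Here $b_n=n^{1/4}(C_\calX L_\infty m_n)^{1/\alpha}\ell_n$, and
\begin{align*}
\ell_n&=(\log n\,\log\log n)^{1/(2\alpha)},&\Lambda^{ab}&=\sum_{i\ge1}(c_\alpha/\Gamma_i^{ab})^{2/\alpha}&&\text{if }\alpha<2,\\
\ell_n&=(\log n)^{1/4},&\Lambda^{ab}&=c_2=\pi/4&&\text{if }\alpha=2.
\end{align*}
\end{enumerate}
\end{Thm}

For $\alpha<2$, the diffusivities in (ii) are bilinear forms in stable random measures and depend on the whole law of $q$. In (iii) they are universal, and the brackets are driven by independent sub-Gaussian $\alpha$-stable processes. In both cases $b_n/a_n\to\infty$, and the proof shows that the L\'evy areas of $\what S_n/a_n$ are of order $(b_n/a_n)^2$.

Some comments on the hypotheses and on earlier work follow.

\begin{Rem}\label{rem:sharp}
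Theorem \ref{thm:1} is false for $N=1$ and $p=4$. Let $\xi_i$ be i.i.d.\ and uniform on the corners of a square of side $n^{-1/4}$, and let $g_i=\xi_i-\xi_0$. Then $X_n\to0$ uniformly and $\|X_n\|_4^4\le4$. By Proposition \ref{prop:spins}(b), the area converges to a Brownian motion with variance $1/32$. Reversibility is also needed. The stationary chain that runs around a square of side $n^{-1/2}$ has bounded $2$-variation and tends to zero, while its area tends to $t/4$.
\end{Rem}

\begin{Rem}
The closest earlier result is due to Bass, Hambly and Lyons \citep{BHL}. For a reversible Markov process that satisfies a H\"older-type hypothesis, they constructed the area and proved a Wong--Zakai theorem in the range $p<4$. The threshold $4$ and the idea of exploiting reversibility for areas are theirs. Corollary \ref{coro:WZ} removes the H\"older hypothesis and allows jumps. Theorem \ref{thm:1} also lets the chain vary with $n$, and goes beyond $p=4$. In the diffusive case, rough invariance principles under Kipnis--Varadhan conditions were proved by Deuschel, Orenshtein and Perkowski \citep{DOP}, who found no area correction for reversible processes. The new step in our proof is to approximate the walk at each \emph{spatial} scale by means of its own hitting probabilities. This is why no rate in time and no moments are required.
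\end{Rem}

\begin{Rem}
For fractional Brownian motion, the threshold $H=1/4$ was found by Coutin and Qian \citep{CQ}. Unterberger \citep{Unt} showed that the rescaled area becomes Brownian below it. Hairer \citep{Hai} obtained \eqref{eq:SDE}, with constant $\Lambda$, for mollified fractional Brownian motion with $H\le1/4$. The case $\alpha=2$ of Theorem \ref{thm:2} shows that this picture holds for a discrete non-Gaussian model with only two moments. We know of no earlier result of this kind for $\alpha<2$.
\end{Rem}

\begin{Rem}
The first step in the proof of Theorem \ref{thm:2} shows that \eqref{eq:SWZ} holds in $D$ for all $\alpha$ and $\beta$. In particular $\zeta_{\alpha,\beta}$ has a c\`adl\`ag version, which is the one used above. These points were left open in \citep{SWZ}. They need only a conditional form of Chentsov's criterion.
\end{Rem}

Section \ref{sec:est} gathers estimates for reversible walks. Theorem \ref{thm:1} is proved in Section \ref{sec:proof1}, and Theorem \ref{thm:2} in Section \ref{sec:agg}.

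\section{Estimates for reversible walks}\label{sec:est}
In this section $G=G^N$, and $C$ denotes constants that depend neither on the walk nor on $n$. We identify $(g_i)_{i\le n}$ with the path $t\mapsto g_{\lfloor nt\rfloor}$, and write $\osc[a,b]$ for the diameter of $\{g_a,\dots,g_b\}$. For a sequence $x_0,\dots,x_n$ in a metric space, $\calN_r(x)$ is the largest number of pairs $a_1<b_1\le a_2<b_2\le\cdots$ such that each $x_{a_k}$ is at distance more than $r$ from $x_{b_k}$. Thus $\calN_r(g)\le r^{-p}\|g\|_p^p$.

By (R1) and (R2), a reversible walk has stationary steps, and
\begin{equation}\label{eq:rev}
(\xi_{n-i},g_n^{-1}g_{n-i})_{i\le n}\overset d=(\xi_i,g_i)_{i\le n}.
\end{equation}
Considering $\lfloor1/h\rfloor$ consecutive blocks and using stationarity, we get
\begin{equation}\label{eq:stochcont}
\P\big(\osc[a,a+\lfloor nh\rfloor]>\epsilon\big)\le\P(\|g\|_p>K)+2h(K/\epsilon)^p,\qquad h\in(0,1].
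\end{equation}

The first lemma is a localized form of the crossing estimate of Lyons and Zheng \citep{LZ}. It is proved with their forward--backward martingale decomposition.

\begin{Lem}\label{lem:LZ}
Let $g$ be a reversible walk, and let $U$ be a measurable orthogonal representation of $G$ on a separable Hilbert space. Let $\omega(x,y,s)$ be measurable with values in this space, and assume that $\omega(y,x,s^{-1})=-U(s^{-1})\omega(x,y,s)$. Put
\[
\omega_i:=U(g_{i-1})\omega(\xi_{i-1},\xi_i,s_i),\qquad I_k:=\sum_{i\le k}\omega_i,\qquad[I]:=\sum_{i\le n}\|\omega_i\|^2 .
\]
Then $r^2\,\E\big(\calN_r(I);[I]\le K\big)\le CK$ for all $r,K>0$.
\end{Lem}

\begin{proof}
We may replace $\omega$ by $\omega\ind{\|\omega\|^2\le K}$. This keeps the antisymmetry and changes nothing on the event $\{[I]\le K\}$. Let
\[
\phi_k:=U(g_k)\int\omega(\xi_k,y,s)P(\xi_k,dy,ds),\qquad M_k:=\sum_{i\le k}(\omega_i-\phi_{i-1}),\qquad M'_k:=\sum_{i\le k}(\omega_i+\phi_i).
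\]
Then $2I_k=M_k+M'_k+\phi_0-\phi_k$. It therefore suffices to prove the bound for $M$, $M'$ and $\phi$ in place of $I$.

Let $\tau$ be the first $k$ with $\sum_{i\le k}\|\omega_i\|^2>K$, or $n$ if there is none. On $\{[I]\le K\}$ we have $\tau=n$. The sequence $M$ is a martingale, and
\[
\E\|M_\tau\|^2+\E\sum_{k<\tau}\|\phi_k\|^2=\E\sum_{i\le\tau}\|\omega_i\|^2\le2K .
\]
Mark the successive times at which $M_{\cdot\wedge\tau}$ is more than $r/2$ away from its value at the previous mark. Each pair counted by $\calN_r(M_{\cdot\wedge\tau})$ has a mark in $(a_k,b_k]$. Orthogonality of martingale increments gives $r^2\E\calN_r(M_{\cdot\wedge\tau})\le8K$.

Now make the same construction for the reversed walk in \eqref{eq:rev}. By antisymmetry, its martingale differences are $-U(g_n^{-1})(\omega_i+\phi_i)$ for $i=n,\dots,1$, and $[I]$ is unchanged. This gives the bound for $M'$. It also gives $\E(\|\phi_n\|^2;[I]\le K)\le2K$. The bound for $\phi$ follows from $r^2\calN_r(\phi)\le8\sum_{k\le n}\|\phi_k\|^2$.
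\end{proof}

The next lemma replaces the position $g_i$ by a probability measure spread over a distance $r$. The quadratic variation of this measure is comparable to the number of moves of size $r$. For measures, $\|\cdot\|$ is the total variation norm and $g\mu$ is the left translate of $\mu$.

\begin{Lem}\label{lem:smooth}
Let $g$ be a reversible walk and $r\in(0,1]$. There are probability measures $\mu_x$ on $\{w\in G:|w|\le2r\}$, measurable in the state $x$, such that $\nu_i:=g_i\mu_{\xi_i}$ satisfy
\[
\E\Big(\sum_{i=1}^n\|\nu_i-\nu_{i-1}\|^2;\ \|g\|_p\le1\Big)\le Cr^{-p}.
\]
\end{Lem}

\begin{proof}
Start the chain at $x$, and let $h(x,u)$ be the probability that the sequence $(|ug_i|)_{i\ge0}$ enters $[0,r]$ before it enters $[2r,\infty)$. Let $\mu_x$ have density proportional to $h(x,w^{-1})$ with respect to Haar measure $dw$. Then $\nu_i$ has density proportional to $h_i(w):=h(\xi_i,w^{-1}g_i)$. Let $\mathsf v$ be the volume of a ball of radius $r$. Since $h_i=1$ within distance $r$ of $g_i$ and $h_i=0$ beyond distance $2r$, the Cauchy--Schwarz inequality gives
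\begin{equation}\label{eq:TV}
\|\nu_i-\nu_{i-1}\|^2\le\frac C{\mathsf v}\int(h_i-h_{i-1})^2dw .
\end{equation}

Fix $w$. Call a time $i$ \emph{inner} if $\dist(w,g_i)\le r$ and \emph{outer} if $\dist(w,g_i)\ge2r$. Let $\chi_i=1$ if the last inner or outer time up to $i$ exists and is inner, and let $\chi_i=0$ otherwise. Then $h_i=\chi_i$ at inner and outer times. Expanding $(h_i-\chi_{i-1})^2$ in two ways gives
\[
(h_i-\chi_i)^2+\ind{\chi_i\ne\chi_{i-1}}=(h_{i-1}-\chi_{i-1})^2+(h_i-h_{i-1})^2+2(h_{i-1}-\chi_{i-1})(h_i-h_{i-1}).
\]
The last term is a martingale difference. Indeed, it vanishes if $i-1$ is inner or outer, and otherwise $h_i$ has conditional mean $h_{i-1}$. So for every stopping time $\tau\le n$,
\begin{equation}\label{eq:switch}
\E\sum_{i\le\tau}(h_i-h_{i-1})^2\le\P(\dist(w,g_\tau)<2r)+\E\,\#\{i\le\tau:\chi_i\ne\chi_{i-1}\}.
\end{equation}

Cut time into blocks, starting a new block whenever the walk is more than $r/3$ away from its position at the start of the current one. Let $\tau$ be the start of block number $\lfloor(3/r)^p\rfloor+2$, or $n$ if that is smaller. On $\{\|g\|_p\le1\}$ we have $\tau=n$. No block contains both an inner and an outer time. Hence in each block $\chi$ increases at most once, and only if $w$ is within $2r$ of the initial position of the block. The number of decreases is at most $\chi_0$ plus the number of increases. The integral over $w$ of the right-hand side of \eqref{eq:switch} is therefore at most $C\mathsf vr^{-p}$. Now apply \eqref{eq:TV}.
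\end{proof}

The remaining two lemmas are essentially known, and we include short proofs. We use Lyons' universal limit theorem \citep{Lyo}, \citep[Chapters 8 and 10]{FV} in the following form. Let $j\le p<j+1$. Every continuous path in $G^j$ of finite $p$-variation drives a unique solution of the rough differential equation. The solution map commutes with reparametrization, and it is continuous for uniform convergence on sets of bounded $p$-variation. On $[s,t]$, the solution agrees with its step-$j$ Taylor expansion up to an error bounded by a constant times the $(j+1)$-th power of the $p$-variation on $[s,t]$. In particular, the path $t\mapsto\exp(tz)$ drives the flow of $V_z$. Jumps are handled by filling them in, as in \citep{CF}.

\begin{Lem}\label{lem:Lyons}
Let $j\le p<j+1$. The map $\calI$ extends from step paths to all $x\in D([0,1],G^j)$ with $x(0)=1$ and $\|x\|_p<\infty$, in such a way that $x\mapsto(x,\calI(x))$ is continuous on each of the closed sets $\{\|x\|_p\le K\}$.
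\end{Lem}

\begin{proof}
Insert time intervals of summable lengths at the jumps of $x$, and traverse a jump $\exp z$ at time $t$ along $x(t-)\exp(uz)$, $u\in[0,1]$. This arc has $p$-variation at most $C|\exp z|$. So the filled path is continuous, with $p$-variation at most $C\|x\|_p$. Solve the equation along it and delete the inserted intervals. This defines $\calI(x)$.

Suppose $x_n\to x$ in $D$ with bounded $p$-variation. After time changes we may assume that the convergence is uniform. Insert one common family of intervals at all jump times of all these paths. The filled paths then converge uniformly, and so do the solutions.
\end{proof}

\begin{Lem}\label{lem:Chentsov}
Let $g^{(n)}$ be reversible walks such that $\{|g^{(n)}_n|\}_n$ is tight. Assume that for some $p\ge1$, $\delta>0$ and $C_0$, each $g=g^{(n)}$ satisfies
\begin{equation}\label{eq:Chentsov}
\E\min\big(\dist(g_a,g_b),\dist(g_b,g_c)\big)^p\le C_0\Big(\frac{c-a}n\Big)^{1+\delta},\qquad0\le a\le b\le c\le n .
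\end{equation}
Then $\{X_n\}_n$ is tight in $D$ and $\{\|X_n\|_p\}_n$ is tight.
\end{Lem}

\begin{proof}
Let $J$ be an interval of at most $nh$ steps. Bisect it repeatedly, as evenly as possible. If $I=[a,c]$ is split at $b$, let $m_I$ be the minimum in \eqref{eq:Chentsov}. Put $\Xi_J:=\sum_k(\sum_Im_I^p)^{1/p}$, where the inner sum runs over generation $k$. By \eqref{eq:Chentsov}, $\E\Xi_J^p\le CC_0h^{1+\delta}$.

Send each splitting point to the endpoint that attains the minimum, one generation at a time, starting with the finest. These maps preserve order. By Minkowski's inequality, the $p$-variation on $J$ is at most $2\Xi_J$ plus the distance between the values at the ends of $J$. This proves the second claim. Moreover, if $a\le b\le c$ lie in $J$, then $b$ ends up at the same end of $J$ as $a$ or as $c$. So the minimum in \eqref{eq:Chentsov} is at most $2\Xi_J$. Covering $[0,n]$ by $O(1/h)$ overlapping intervals controls the modulus $w''$ of \citep[Section 12]{Bil}, and \eqref{eq:stochcont} controls the paths near $0$ and $1$.
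\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}
We add one level at a time. Fix $j\ge2$ and let $G=G^{j-1}$. Define $\iota:G\to G^j$ by $\iota(\exp z)=\exp z$. Since $\iota(g^{-1})=\iota(g)^{-1}$, the lift $\wt g_i=\iota(s_1)\cdots\iota(s_i)$ of a reversible walk in $G$ is a reversible walk in $G^j$. Write
\[
\wt g_a^{-1}\wt g_b=\exp(Z_{a,b})\,\iota(g_a^{-1}g_b),\qquad Z_{a,b}\in\frg_j .
\]
For $u_0,u_1,u_2\in G$, define
\[
c(u_0,u_1,u_2):=\log\big(\iota(u_0^{-1}u_1)\,\iota(u_1^{-1}u_2)\,\iota(u_2^{-1}u_0)\big)\in\frg_j .
\]
For $j=2$ this is the signed area of a triangle. The function $c$ is continuous and invariant under left translations. Because $\frg_j$ is central, $c$ is alternating, and associativity gives
\begin{equation}\label{eq:cocycle}
c(u_0,u_1,u_2)=c(w,u_0,u_1)+c(w,u_1,u_2)+c(w,u_2,u_0),\qquad w\in G.
\end{equation}
By the Baker--Campbell--Hausdorff formula, $c(1,u,uu')$ is a polynomial of homogeneous degree $j$ in $\log u$ and $\log u'$, and each monomial involves both. Hence
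\begin{equation}\label{eq:cbound}
|c(u_0,u_1,u_2)|\le C\min_{k\ne l}\dist(u_k,u_l)\cdot\max_{k,l}\dist(u_k,u_l)^{j-1}.
\end{equation}
Finally, $Z_{i-1,i}=0$, and
\begin{equation}\label{eq:Chen}
Z_{a,b}=Z_{a,i}+Z_{i,b}+c(g_a,g_i,g_b),\qquad\sum_{i=a+1}^bc(w,g_{i-1},g_i)=Z_{a,b}+c(w,g_a,g_b).
\end{equation}
The first identity is immediate from the definitions. The second follows from the first and \eqref{eq:cocycle} by induction on $b$.

Most of the work is in the following proposition.

\begin{Prop}\label{prop:ext}
Let $1\le p<2j$, and let $g^{(n)}$ be reversible walks in $G^{j-1}$ such that $\{\|g^{(n)}\|_p\}_n$ is tight. Then $\{\|\wt g^{(n)}\|_{p'}\}_n$ is tight for every $p'>p$, and for every $\epsilon>0$,
\begin{equation}\label{eq:small}
\lim_{r\downarrow0}\sup_n\P\Big(\max\big\{|Z_{a,b}|:0\le a\le b\le n,\ \osc[a,b]\le r\big\}>\epsilon\Big)=0 .
\end{equation}
\end{Prop}

\begin{proof}
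Dilations preserve reversible walks. So it suffices to prove bounds in probability on the event $\{\|g\|_p\le1\}$ that are uniform over all walks and all $n$. Fix $p<p_1<\min(p',2j)$. Let $r_k:=2^{-k}$, let $\nu_i^k$ be the measures of Lemma \ref{lem:smooth} for $r=r_k$, and put $\Delta_i^k:=\|\nu_i^k-\nu_{i-1}^k\|\le2$. For $\lambda\ge1$ let
\[
\calG:=\Big\{\|g\|_p\le1,\ \sum_{i\le n}(\Delta_i^k)^2\le\lambda r_k^{-p_1}\text{ for all }k\ge0\Big\}.
\]
Lemma \ref{lem:smooth} gives $\P(\|g\|_p\le1,\calG^c)\le C/\lambda$, so we may work on $\calG$.

\emph{Step 1: comparison of consecutive scales.} Extend $c$ trilinearly to measures of compact support. It remains alternating, and \eqref{eq:cocycle} holds for probability measures. The area of the quadrilateral between scales $k$ and $k+1$ at step $i$ is
\[
\Theta_i^k:=c(\nu_{i-1}^k,\nu_{i-1}^{k+1},\nu_i^{k+1})+c(\nu_{i-1}^k,\nu_i^{k+1},\nu_i^k).
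\]
By \eqref{eq:cocycle}, for every $w\in G$,
\begin{equation}\label{eq:prism}
\Theta_i^k=c(w,\nu_{i-1}^{k+1},\nu_i^{k+1})-c(w,\nu_{i-1}^k,\nu_i^k)-c(w,\nu_i^k,\nu_i^{k+1})+c(w,\nu_{i-1}^k,\nu_{i-1}^{k+1}).
\end{equation}
In particular, $\Theta_i^k$ changes sign when the times $i-1$ and $i$ are exchanged. Since $c$ vanishes when two of its arguments are equal, we also have
\[
\Theta_i^k=c(\nu_{i-1}^k,\nu_{i-1}^{k+1},\nu_i^{k+1}-\nu_{i-1}^{k+1})+c(\nu_{i-1}^k-\nu_i^k,\nu_i^{k+1},\nu_i^k).
\]
In each term, two of the arguments are supported in a common ball of radius $2r_k$. So \eqref{eq:cbound} gives
\[
|\Theta_i^k|\le Cr_k(r_k+|s_i|)^{j-1}(\Delta_i^k+\Delta_i^{k+1}).
\]
Let $\eta:=\min(2,2j-p_1)>0$ and $k\ge l\ge0$. If $r_k<|s_i|\le4r_l$, then $r_k^2|s_i|^{2j-2}\le C|s_i|^{p_1}r_k^\eta r_l^{2j-p_1-\eta}$. On $\calG$ we have $\sum_i|s_i|^{p_1}\le1$. Treating the steps with $|s_i|\le r_k$ separately, we obtain on $\calG$
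\begin{equation}\label{eq:strip}
\sum_{i:\,|s_i|\le4r_l}|\Theta_i^k|^2\le C\lambda r_k^{2j-p_1}+Cr_k^\eta r_l^{2j-p_1-\eta}\le C\lambda\,2^{-\eta(k-l)}r_l^{2j-p_1}.
\end{equation}
This is where $p<2j$ is used.

\emph{Step 2: an additive functional at scale $r_l$.} Sum \eqref{eq:prism} over $k\ge l$. Since $\nu_i^k$ concentrates at $g_i$ as $k\to\infty$, we get
\begin{equation}\label{eq:telescope}
c(w,g_{i-1},g_i)=c(w,\nu_{i-1}^l,\nu_i^l)+\sum_{k\ge l}\Theta_i^k+B_i(w)-B_{i-1}(w),
\end{equation}
where $B_i(w):=\sum_{k\ge l}c(w,\nu_i^k,\nu_i^{k+1})$. By \eqref{eq:cbound}, $|B_i(w)|\le Cr_l^j$ whenever $\dist(w,g_i)\le2r_l$. Define
\[
\omega_i(w):=\ind{\dist(w,g_{i-1})\le2r_l,\ \dist(w,g_i)\le2r_l}\Big(c(w,\nu_{i-1}^l,\nu_i^l)+\sum_{k\ge l}\Theta_i^k\Big),\qquad I_b^l:=\sum_{i\le b}\omega_i .
\]
We regard these as elements of $L^2(G;\frg_j)$, with Haar measure normalized so that balls of radius $r_l$ have mass one. The function $\omega_i$ is the left translate by $g_{i-1}$ of a function determined by $(\xi_{i-1},\xi_i,s_i)$, and it changes sign when $i-1$ and $i$ are exchanged. So Lemma \ref{lem:LZ} applies, with $U$ the left regular representation.

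The indicator has bounded norm and vanishes unless $|s_i|\le4r_l$. Where it equals one,
\[
|c(w,\nu_{i-1}^l,\nu_i^l)|=|c(w,\nu_{i-1}^l,\nu_i^l-\nu_{i-1}^l)|\le Cr_l^j\Delta_i^l .
\]
With \eqref{eq:strip} and Minkowski's inequality, this gives $[I^l]\le C\lambda r_l^{2j-p_1}$ on $\calG$. Therefore
\begin{equation}\label{eq:cross}
\E\big(\calN_u(I^l);\calG\big)\le C\lambda u^{-2}r_l^{2j-p_1},\qquad u>0 .
\end{equation}

\emph{Step 3: conclusion.} Suppose $\osc[a,b]\le r_l$. If $\dist(w,g_a)\le r_l$, the indicator equals one for all $a<i\le b$. For these $w$, \eqref{eq:Chen} and \eqref{eq:telescope} show that $I_b^l(w)-I_a^l(w)$ is within $Cr_l^j$ of $Z_{a,b}$. These $w$ have total mass one, so
\begin{equation}\label{eq:Z}
|Z_{a,b}|\le\|I_b^l-I_a^l\|+Cr_l^j .
\end{equation}
Now \eqref{eq:small} follows from \eqref{eq:cross} with $u=\epsilon/2$ and $l\to\infty$.

By \eqref{eq:Z} there is $C_1$ such that $\calN_{C_1r_l}(\wt g)\le\calN_{r_l}(g)+\calN_{r_l^j}(I^l)$. Hence $\E(\calN_{C_1r_l}(\wt g);\calG)\le C\lambda r_l^{-p_1}$. Also, \eqref{eq:cross} and \eqref{eq:Z} with $l=0$ bound the diameter of $(\wt g_i)_{i\le n}$ in probability. Sorting the increments along a partition by size, we have
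\[
\|\wt g\|_{p'}^{p'}\le(\operatorname{diam}\wt g)^{p'}\calN_{C_1}(\wt g)+\sum_{l\ge1}(2C_1r_l)^{p'}\calN_{C_1r_l}(\wt g).
\]
Since $p_1<p'$, the right-hand side is bounded in probability on $\calG$.
\end{proof}

\begin{Prop}\label{prop:conv}
In Proposition \ref{prop:ext}, assume also that $X_n\Rightarrow X$ in $D$. Then $\calS_j(X_n)$ converges in law in $D$ to a measurable function of $X$. Up to null sets, this function depends only on the law of $X$.
\end{Prop}

\begin{proof}
We have $\dist(\wt g_a,\wt g_b)\le C(\dist(g_a,g_b)+|Z_{a,b}|^{1/j})$. So by \eqref{eq:small}, the Skorokhod modulus $w'$ of $\calS_j(X_n)$ is small in probability when that of $X_n$ is. The diameters are tight as well. Hence $\{\calS_j(X_n)\}_n$ is tight in $D$.

To identify the limit, fix $k$ and let $l=\lfloor n/k\rfloor$. Put $\zeta_i:=Z_{(i-1)l,il}$. By \eqref{eq:Chen},
\begin{equation}\label{eq:blocks}
Z_{0,ul}=\sum_{i\le u}\zeta_i+\sum_{i\le u}c(1,g_{(i-1)l},g_{il}),\qquad u\le k .
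\end{equation}
We claim that the first sum tends to zero in probability, uniformly in $u$, as $n\to\infty$ and then $k\to\infty$.

If $w'(X_n,2/k)<r$, each block consists of at most two intervals of oscillation at most $r$, joined by one step. By \eqref{eq:Chen} and \eqref{eq:cbound}, $|\zeta_i|$ is then at most twice the maximum in \eqref{eq:small}, plus $Cr\|X_n\|_p^{j-1}$. So $\max_i|\zeta_i|$ tends to zero in probability. For $p<p'<2j$,
\[
\sum_{i\le k}|\zeta_i|^2\le C\max_i|\zeta_i|^{2-p'/j}\,\|\wt g\|_{p'}^{p'},
\]
and this also tends to zero. Now $\zeta_i$ is the $\frg_j$-component of the logarithm of the $i$-th step of the reversible walk $(\wt g_{il})_i$, so it is an antisymmetric function of that step. Lemma \ref{lem:LZ} with the trivial representation proves the claim.

Let $\wt X=\exp(Z)\iota(X)$ be a subsequential limit of $\calS_j(X_n)$. By \eqref{eq:stochcont} it has no fixed discontinuities, and we may let $n\to\infty$ in \eqref{eq:blocks}. We find that
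\[
\max_{u\le k}\Big|Z(u/k)-\sum_{i\le u}c\big(1,X((i-1)/k),X(i/k)\big)\Big|\to0\quad\text{in probability as }k\to\infty .
\]
This determines $Z$ at rational times, and hence $\wt X$, as a function of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Apply Propositions \ref{prop:ext} and \ref{prop:conv} at the levels $N+1,N+2,\dots$, each time increasing the exponent by an arbitrarily small amount. For every $j>N$ we obtain the tightness of $\|\calS_j(X_n)\|_{p'}$ for all $p'>p$, and the convergence of $\calS_j(X_n)$ to a function of $X$. Lower lifts are projections of higher ones, so we may assume $j\ge p$. We have $\calI(X_n)=\calI(\calS_j(X_n))$. Lemma \ref{lem:Lyons} with exponent $j+1/2$ now gives
\begin{equation}\label{eq:Psi}
(\calS_j(X_n),\calI(X_n))\Rightarrow\Psi(X),
\end{equation}
where the measurable map $\Psi$ depends only on the law of $X$.

It remains to show that $\Psi_k:=(\calS_j(X^{[k]}),\calI(X^{[k]}))$ tends to $\Psi(X)$ in probability. For fixed $k$, the sampled walk $(g^{(n)}_{i\lfloor n/k\rfloor})_{i\le k}$ converges in law to $(X(i/k))_{i\le k}$. Choose $n=n_k$ so large that the joint law of its lift and solution is within $1/k$ of the law of $\Psi_k$. As $k\to\infty$, these sampled walks are reversible, have tight $p$-variation, and converge in law to $X$. So \eqref{eq:Psi} applies to them, and $\Psi_k\Rightarrow\Psi(X)$. Since $X^{[k]}$ is a projection of $\Psi_k$ and tends to $X$ almost surely, we get $(X,\Psi_k)\Rightarrow(X,\Psi(X))$. Joint convergence to a measurable function of $X$ implies convergence in probability.
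\end{proof}

\section{Limit theorems for the aggregated model}\label{sec:agg}

\subsection{A preparation}
We first freeze the amplitudes and the rates. A \emph{configuration} is a finite family of triples $(\mathsf a_i,x_i,q_i)\in\{1,\dots,d\}\times[0,\infty)\times(0,1)$. Let $\sigma_i$ be independent stationary $\pm1$-valued chains, called spins, such that $\sigma_i$ flips with probability $q_i$ at each step. Put
\begin{equation}\label{eq:spins}
X_n(t):=\frac12\sum_ix_i\big(\sigma_i(\lfloor nt\rfloor)-\sigma_i(0)\big)e_{\mathsf a_i}.
\end{equation}
This comes from a reversible walk, also when the configuration is random, since the configuration can be included in the state. For a parameter $\theta\in(0,1/2)$ and $a<b$, define
\[
K_n:=\sum_ix_i^2\min\big(nq_i,(nq_i)^{2\theta}\big),\qquad
\Lambda_n^{ab}:=n\sum_{\substack{\mathsf a_i=a,\ \mathsf a_k=b\\q_i,q_k\ge1/n}}x_i^2x_k^2\,v(q_i,q_k).
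\]

\begin{Prop}\label{prop:spins}
Consider deterministic configurations, one for each $n$, for which $K_n$ and $\max_ix_i$ are bounded.
\begin{enumerate}[(a)]
\item $\{X_n\}_n$ is tight in $D$, and $\{\|X_n\|_p\}_n$ is tight for every $p>1/\theta$.
\item Suppose $\theta\in(1/5,1/4)$, $K_n\to0$, and $\Lambda_n^{ab}\to\Lambda^{ab}$ for all $a<b$. Then $\{\|\calS_2(X_n)\|_5\}_n$ is tight, and
\[
\calS_2(X_n)\Rightarrow\exp\Big(\sum_{a<b}\sqrt{\Lambda^{ab}}\,W^{ab}\,[e_a,e_b]\Big)\quad\text{in }D .
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Here constants may depend on the assumed bounds. We use repeatedly that all moments of a polynomial of bounded degree in independent signs are comparable \citep[Chapter 9]{OD}. For $r\ge2$ and $h\le1$,
\begin{equation}\label{eq:Sigma}
\Sigma_r(h):=\sum_ix_i^r\min(1,nq_ih)\le Ch^{\min(1,r\theta)}.
\end{equation}
Indeed, the spins with $nq_i\ge1$ contribute at most $K_n^{r/2}h^{\min(1,r\theta)}$, and the others at most $hK_n\max_ix_i^{r-2}$.

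(a) Let $J$ be an interval of at most $nh$ steps, and let $X_J$ be the increment over $J$. Let $T_i$ be the number of flips of $\sigma_i$ in $J$, and put $Q_J:=\sum_ix_i^2\ind{T_i>0}$. By \eqref{eq:Sigma} and the inequalities of Jensen and Rosenthal, $\E Q_J^s\le Ch^{\min(1,2s\theta)}$ for every $s>0$. Given all flips, $X_J$ is a Rademacher sum with variance at most $Q_J$. If $J'$ is an adjacent interval of at most $nh$ steps, then $Q_J$ and $Q_{J'}$ are independent. The conditional Cauchy--Schwarz and Khintchine inequalities give
\begin{equation}\label{eq:level1}
\E\min(|X_J|,|X_{J'}|)^p\le\E|X_J|^{p/2}|X_{J'}|^{p/2}\le C\,\E Q_J^{p/4}\,\E Q_{J'}^{p/4}\le Ch^{\min(2,p\theta)}.
\end{equation}
Since $\E|X_n(t)|^2\le K_n$, Lemma \ref{lem:Chentsov} applies.

(b) \emph{The area of two spins.} The $(a,b)$ area over $J$ is $A_J^{ab}=\sum x_ix_kA_J^{ik}$. The sum is over $\mathsf a_i=a$ and $\mathsf a_k=b$, and $A_J^{ik}$ is the L\'evy area of the polygon $(\sigma_i,\sigma_k)/2$. Integration by parts gives
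\begin{equation}\label{eq:Atriv}
|A_J^{ik}|\le2\min(T_i,T_k).
\end{equation}
Let $\pi:=q_i(1-q_k)$, $\pi':=q_k(1-q_i)$ and $\chi:=\sigma_i\sigma_k$, and set
\[
8D_l^{ik}:=\sigma_i(l-1)\sigma_k(l)-\sigma_k(l-1)\sigma_i(l)+\frac{\pi-\pi'}{\pi+\pi'}\big(\chi(l)-\chi(l-1)\big).
\]
Then $2(\pi+\pi')\chi(l-1)D_l^{ik}$ equals $\pi'$ if only $\sigma_i$ flips at step $l$, equals $-\pi$ if only $\sigma_k$ flips, and equals $0$ otherwise. So the $D_l^{ik}$ are martingale differences, bounded by $1/2$, with conditional variance $\pi\pi'/(4(\pi+\pi'))=v(q_i,q_k)$. By the shoelace formula and Rosenthal's inequality for martingales,
\begin{equation}\label{eq:Amart}
\Big|A_J^{ik}-\sum_{l\in J}D_l^{ik}\Big|\le1,\qquad\|A_J^{ik}\|_{L^4}^2\le C\big(nh\,v(q_i,q_k)+1\big).
\end{equation}
Each of $A_J^{ik}$ and $D_l^{ik}$ is $\sigma_i(0)\sigma_k(0)$ times a function of the flips. In particular, terms belonging to different pairs are orthogonal.

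\emph{Tightness.} Conditioning on the flips, we get $\|A_J^{ab}\|_{L^4}^2\le C\|\sum x_i^2x_k^2(A_J^{ik})^2\|_{L^2}$. By \eqref{eq:Amart}, the pairs with $nhq_i\ge1$ and $nhq_k\ge1$ contribute at most $C(h\Lambda_n^{ab}+\Sigma_2(h)^2)$ to the last norm. By \eqref{eq:Atriv}, the sum over the pairs with $nhq_i<1$ is at most
\[
4\Big(\sum_{\mathsf a_i=a,\ nhq_i<1}x_i^2T_i^2\Big)\Big(\sum_{\mathsf a_k=b}x_k^2\ind{T_k>0}\Big).
\]
The two factors are independent, and each has second moment at most $C(\Sigma_2(h)^2+\Sigma_4(h))\le Ch^{4\theta}$. The pairs with $nhq_k<1$ are treated in the same way. Thus $\|A_J^{ab}\|_{L^4}^2\le Ch^{4\theta}$, and $\E|A_J^{ab}|^{5/2}\le Ch^{5\theta}$. Together with \eqref{eq:level1}, this is \eqref{eq:Chentsov} for $\calS_2(X_n)$ with $p=5$. Both tightness claims follow from Lemma \ref{lem:Chentsov}.

\emph{Finite-dimensional distributions.} The first level tends to zero because $K_n\to0$. Choose $R_n\to\infty$ with $R_nK_n^2\to0$, and call a spin \emph{active} if $\min(q_i,1-q_i)\ge R_n/n$. Since $v(q,q')\le\min(q,1-q)$, a pair containing an inactive spin has $nv(q_i,q_k)\le R_n$. For such a pair and $J\subset[0,n]$,
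\[
\E(A_J^{ik})^2\le CR_n\min(1,nq_i)\min(1,nq_k).
\]
This follows from \eqref{eq:Amart} if $nq_i,nq_k\ge1$, and from \eqref{eq:Atriv} otherwise. So these pairs contribute $O(R_nK_n^2)$ both to $\E(A_J^{ab})^2$ and to $\Lambda_n^{ab}$. For the active pairs, replacing $A_J^{ik}$ by $\sum_lD_l^{ik}$ costs at most $K_n^2$ in mean square.

It remains to consider the stationary martingale differences $D_l=(D_l^{ab})_{a<b}$, where $D_l^{ab}:=\sum x_ix_kD_l^{ik}$ is summed over active pairs. By orthogonality, $n$ times their covariance matrix tends to the diagonal matrix with entries $\Lambda^{ab}$. Next,
\[
n\E|D_1|^4\le Cn\,\E\Big(\sum x_i^2x_k^2(D_1^{ik})^2\Big)^2\le CK_n^2\,n\E|D_1|^2\to0 .
\]
Each entry of the conditional covariance matrix of $D_l$ is a polynomial of degree at most four in the active spins at time $l-1$. Its $L^1$ norm is $O(1/n)$, and hence so is its $L^2$ norm. On centered functions of the active spins, the transition operator has norm at most $1-2R_n/n$. So the sum of such an entry over $l\le nt$ has variance $O(1/R_n)$. The martingale central limit theorem completes the proof.
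\end{proof}

The configurations in Proposition \ref{prop:spins} are arbitrary, so a subsequence argument extends it to random configurations. Part (a) holds if $K_n$ and $\max_ix_i$ are tight. Part (b) holds if $\max_ix_i$ is tight, $K_n\to0$ in probability, and $(\Lambda_n^{ab})\Rightarrow(\Lambda^{ab})$ jointly. In that case $\Lambda$ is independent of $W$.

\subsection{Proof of Theorem \ref{thm:2} away from the critical case}
In case (i), put $b_n:=a_n$. In all cases $\what S_n/b_n$ has the form \eqref{eq:spins}, with $m_n$ spins in each coordinate and
\[
x_i=\frac{|\calX_i|}{b_nq_i^{1/\alpha'}},\qquad\sigma_i(l)=-\operatorname{sgn}(\calX_i)(-1)^{\tau_i(l)} .
\]
If $\calX_i=0$ we use an independent sign. The assumptions on $\calX$ give
\begin{equation}\label{eq:trunc}
\E\min(1,z^2\calX^2)\le Cz^\alpha,\qquad z>0 .
\end{equation}
Consequently, for every measurable $\varphi\ge0$,
\begin{equation}\label{eq:weak}
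\P\Big(\sum_i\calX_i^2\varphi(q_i)^2>z^2\Big)\le Cm_nz^{-\alpha}\,\E\varphi(q)^\alpha .
\end{equation}
In particular, the spins with $nq_i\ge1$ contribute more than $z^2$ to $K_n$ with probability at most $Cz^{-\alpha}\epsilon_n$, where
\[
\epsilon_n:=m_nb_n^{-\alpha}n^{\alpha\theta}\int_{1/n}^1q^{\alpha\theta-\beta-1}L(1/q)\,dq .
\]
For the other spins, \eqref{eq:trunc} and Karamata's theorem give, for $M\ge1$,
\[
\E\sum_{nq_i<1}nq_i\min(1,x_i^2/M^2)\le CM^{-\alpha}m_nb_n^{-\alpha}\,n\int_0^{1/n}q^{-\beta}L(1/q)\,dq\le CM^{-\alpha}(a_n/b_n)^\alpha .
\]
Delete the spins with $nq_i<1$ and $x_i>M$. This changes the path with probability at most $CM^{-\alpha}(a_n/b_n)^\alpha$, and it does not change $\Lambda_n^{ab}$. The remaining spins with $nq_i<1$ contribute at most $CM^{2-\alpha}(a_n/b_n)^\alpha$ to $K_n$ in mean. After the deletion, $\max_ix_i\le\max(M,\sqrt{K_n})$.

\begin{proof}[Proof of (i)]
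Take $b_n=a_n$ and $\theta<\min(H,1/2)$, for any value of $H$. By Karamata's theorem $\epsilon_n$ is bounded. Apply Proposition \ref{prop:spins}(a) and let $M\to\infty$. We find that $\what S_n/a_n$ is tight in $D$, with tight $p$-variation for every $p>\max(2,1/H)$. By \eqref{eq:SWZ}, it converges in $D$ to a c\`adl\`ag version of $\zeta_{\alpha,\beta}$. If $H>1/4$ we can take $p<4$, and Theorem \ref{thm:1} applies with $N=1$.
\end{proof}

In cases (ii) and (iii), fix $\theta\in(1/5,1/4)$ and $M=1$. Both $\epsilon_n$ and $(a_n/b_n)^\alpha$ tend to zero: they are bounded by a negative power of $n$ in (ii), and they are $O(\ell_n^{-\alpha})$ in (iii). So the deletion is negligible and $K_n\to0$ in probability. We claim that it suffices to prove
\begin{equation}\label{eq:goal}
(\Lambda_n^{ab})_{a<b}\Rightarrow(\Lambda^{ab})_{a<b}.
\end{equation}
Indeed, Proposition \ref{prop:spins}(b) then shows that $\what S_n/b_n\Rightarrow0$ and that $\calS_2(\what S_n/b_n)$ satisfies the hypotheses of Theorem \ref{thm:1} with $N=2$ and $p=5$. Let $X$ be its limit. At grid times, $\calI(X^{[k]})$ is the solution of \eqref{eq:SDE} with $W$ replaced by its polygonal approximation. By the classical Wong--Zakai theorem \citep[Theorem VI.7.2]{IW}, applied given $\Lambda$, we have $\calI(X)=Y$.

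To prove \eqref{eq:goal}, write
\begin{equation}\label{eq:bilinear}
\Lambda_n^{ab}=\iint\kappa\,d\mu_n^a\,d\mu_n^b,\qquad\kappa(q,q'):=\frac{v(q,q')}{\sqrt{qq'}}\le\sqrt{\frac{\min(q,q')}{\max(q,q')}},\qquad\mu_n^a:=\sum_{\substack{\mathsf a_i=a\\nq_i\ge1}}x_i^2\sqrt{nq_i}\,\delta_{q_i}.
\end{equation}
The measures $\mu_n^1,\dots,\mu_n^d$ are independent.

\begin{proof}[Proof of (ii)]
Let $\varphi(q):=q^{1/4-1/\alpha'}$. The atom of $\mu_n^a$ at $q_i$ has mass $\calX_i^2\varphi(q_i)^2/(C_\calX m_n)^{2/\alpha}$. Since $H<1/4$,
\[
\E\varphi(q)^\alpha=\int_0^1q^{\alpha/4-\beta-1}L(1/q)\,dq<\infty .
\]
By \eqref{eq:weak}, the mass of $\mu_n^a$ outside $[\delta,1-\delta]$ tends to zero in probability as $\delta\downarrow0$, uniformly in $n$.

If $\alpha=2$, the law of large numbers shows that $\mu_n^a$ converges weakly, in probability, to $\varphi(x)^2\P(q\in dx)$. If $\alpha<2$, the points $(|\calX_i|/(C_\calX m_n)^{1/\alpha},q_i)$ converge to the Poisson process $\{((\Gamma_i^a)^{-1/\alpha},q_i^a)\}_i$ \citep[Chapter 3]{Res}. The points with first coordinate below $z$ give $[\delta,1-\delta]$ a mean mass of at most $C_\delta z^{2-\alpha}$. Hence
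\[
\mu_n^a\Rightarrow\sum_i(\Gamma_i^a)^{-2/\alpha}\varphi(q_i^a)^2\delta_{q_i^a}
\]
as finite measures on $(0,1)$. Since $\kappa$ is bounded and continuous on $(0,1)^2$, \eqref{eq:goal} follows in both cases.
\end{proof}

\subsection{The critical case}
For $H=1/4$, all dyadic ranges of rates between $1/n$ and $1$ contribute comparably. We therefore pass to the variables
\[
T:=\log n,\qquad t_i:=\log(1/q_i),\qquad r_i:=|\calX_i|\Big(\frac{e^{(1-\rho)t_i}}{C_\calX L_\infty m_n}\Big)^{1/\alpha}.
\]
Only spins with $t_i\le T$ enter \eqref{eq:bilinear}. Since $\beta=\alpha/4$, we have $x_i^2\sqrt{nq_i}=r_i^2/\ell_n^2$. In the new variables,
\begin{equation}\label{eq:kappa}
\Lambda_n^{ab}=\ell_n^{-4}\sum r_i^2r_k^2\,\kappa(t_i,t_k),\qquad\kappa(t,t')\le e^{-|t-t'|/2},\qquad\kappa(t,t')\sim\frac1{8\cosh((t-t')/2)},
\end{equation}
where the last relation holds as $\min(t,t')\to\infty$. The variable $t_i$ has density $e^{-(1-\rho)t}L(e^t)$. By \eqref{eq:model}, $m_ne^{-(1-\rho)t}\to\infty$ uniformly in $t\le T$.

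\begin{proof}[Proof of (iii) for $\alpha=2$]
The random measure $\mu^a:=\sum_{\mathsf a_i=a}r_i^2\delta_{t_i}$ on $[0,T]$ has mean $\bar\mu(dt)=L(e^t)L_\infty^{-1}dt$. We have
\[
\sup_{t'}\E\Big|\int\kappa(t,t')(\mu^a-\bar\mu)(dt)\Big|\to0 .
\]
To see this, note that the terms with $|\calX_i|>z$ contribute at most $C\,\E(\calX^2;|\calX|>z)$. The other terms are independent, nonnegative and uniformly $o(1)$, with bounded total mean, so the variance of their sum tends to zero. By independence we may replace first $\mu^a$ and then $\mu^b$ by $\bar\mu$ in $\iint\kappa\,d\mu^ad\mu^b$, at a cost of $o(T)$ in $L^1$. By \eqref{eq:kappa}, $\iint\kappa\,d\bar\mu\,d\bar\mu\sim c_2T$. Since $\ell_n^4=T$, we conclude that $\Lambda_n^{ab}\to c_2$ in probability.
\end{proof}

\begin{proof}[Proof of (iii) for $\alpha<2$]
In each coordinate, the points $(r_i,t_i)$ have a mean measure of the form $\lambda_t(dr)dt$. The tail assumption on $\calX$ gives
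\begin{equation}\label{eq:intensity}
\lambda_t(z,\infty)\le Cz^{-\alpha}\ \text{ for all }z,t>0,\qquad\lambda_t(z,\infty)\sim z^{-\alpha}\ \text{ uniformly in }z\ge1,\ t\in[\sqrt T,T].
\end{equation}
Define $R$ by $R^\alpha=T\sqrt{\log T}$, and recall that $\ell_n^{2\alpha}=T\log T$. With probability tending to one, no spin with $t_i\le T$ has $r_i>R$. So we keep only the spins with $t_i\le T$ and $r_i\le R$. Then $\Lambda_n^{ab}=\sum z_{ik}^2$, where $z_{ik}:=r_ir_k\sqrt{\kappa(t_i,t_k)}/\ell_n^2$.

We first count the pairs with $z_{ik}>z$. Given $t$ and $t'$, put $y:=z\ell_n^2/\sqrt{\kappa(t,t')}$, so that $(R^2/y)^\alpha=T\kappa(t,t')^{\alpha/2}z^{-\alpha}$. The mean number of such pairs has density
\[
F(t,t'):=\int_{(y/R,R]}\lambda_{t'}\big((y/r,R]\big)\,\lambda_t(dr)
\]
on $[0,T]^2$. Integration by parts and the upper bound in \eqref{eq:intensity} give
\begin{equation}\label{eq:F}
F(t,t')\le Cy^{-\alpha}\big(1+\log_+(R^2/y)\big)\le\frac CT\,\kappa(t,t')^{\alpha/2}z^{-\alpha}\big(1+\log_+(1/z)\big).
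\end{equation}
For fixed $z$ we have $y/R\to\infty$, so the second part of \eqref{eq:intensity} also applies. It gives
\[
F(t,t')\sim y^{-\alpha}\log\big((R^2/y)^\alpha\big)\sim T^{-1}\kappa(t,t')^{\alpha/2}z^{-\alpha},
\]
uniformly for $t,t'\ge\sqrt T$ with $|t-t'|$ bounded. By \eqref{eq:kappa} and \eqref{eq:F}, for each $a<b$ the mean number of pairs with $z_{ik}>z$ tends to $c_\alpha z^{-\alpha}$.

Next we show that these pairs rarely share a spin. Given a spin with $r_i=r$, the mean number of its partners is at most $C_zr^\alpha\ell_n^{-2\alpha}$. So the mean number of couples of distinct such pairs with a common spin is at most
\[
C_z\,\ell_n^{-4\alpha}\int_0^T\!\!\int_0^Rr^{2\alpha}\lambda_t(dr)\,dt\le C_z\,\ell_n^{-4\alpha}\,TR^\alpha=C_z(\log T)^{-3/2}\to0 .
\]
The corresponding sum of products of probabilities is $O(1/m_n)$. Each pair is independent of all the pairs disjoint from it. The Chen--Stein bound \citep[Theorem 2]{AGG} states that, in this situation, the indicators can be replaced by independent Poisson variables with a total variation error of at most a constant times these two sums. We apply it to the indicators that $z_{ik}$ falls in each of finitely many disjoint subintervals of $(z,\infty)$. It follows that the point processes $\{z_{ik}\}$, one for each $a<b$, converge jointly to the independent Poisson processes $\{(c_\alpha/\Gamma_i^{ab})^{1/\alpha}\}_i$.

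Finally, \eqref{eq:F} gives
\[
\E\sum z_{ik}^2\ind{z_{ik}\le\delta}\le C\int_0^\delta z^{1-\alpha}\big(1+\log_+(1/z)\big)dz,
\]
which tends to zero as $\delta\downarrow0$, uniformly in $n$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} Arratia, R., Goldstein, L., and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.}, 17:9--25.

\bibitem{BHL} Bass, R.~F., Hambly, B.~M., and Lyons, T.~J. (2002). Extending the Wong--Zakai theorem to reversible Markov processes. \emph{J. Eur. Math. Soc.}, 4:237--269.

\bibitem{Bil} Billingsley, P. (1999). \emph{Convergence of Probability Measures}, second edition. Wiley.

\bibitem{CF} Chevyrev, I. and Friz, P.~K. (2019). Canonical RDEs and general semimartingales as rough paths. \emph{Ann. Probab.}, 47:420--463.

\bibitem{CQ} Coutin, L. and Qian, Z. (2002). Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields}, 122:108--140.

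\bibitem{DOP} Deuschel, J.-D., Orenshtein, T., and Perkowski, N. (2021). Additive functionals as rough paths. \emph{Ann. Probab.}, 49:1450--1479.

\bibitem{DSW} Durieu, O., Samorodnitsky, G., and Wang, Y. (2020). From infinite urn schemes to self-similar stable processes. \emph{Stochastic Process. Appl.}, 130:2471--2487.

\bibitem{DW} Durieu, O. and Wang, Y. (2016). From infinite urn schemes to decompositions of self-similar Gaussian processes. \emph{Electron. J. Probab.}, 21, no.~43.

\bibitem{Enr} Enriquez, N. (2004). A simple construction of the fractional Brownian motion. \emph{Stochastic Process. Appl.}, 109:203--223.

\bibitem{FV} Friz, P.~K. and Victoir, N.~B. (2010). \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press.

\bibitem{Hai} Hairer, M. (2024). Renormalisation in the presence of variance blowup. arXiv:2401.10868.

\bibitem{IW} Ikeda, N. and Watanabe, S. (1989). \emph{Stochastic Differential Equations and Diffusion Processes}, second edition. North-Holland.

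\bibitem{Lyo} Lyons, T.~J. (1998). Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana}, 14:215--310.

\bibitem{LZ} Lyons, T.~J. and Zheng, W.~A. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}, 157--158:249--271.

\bibitem{OD} O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.

\bibitem{Res} Resnick, S.~I. (1987). \emph{Extreme Values, Regular Variation, and Point Processes}. Springer.

\bibitem{SWZ} Shen, Y., Wang, Y., and Zhang, N. (2021). An aggregated model for Karlin stable processes. arXiv:2107.03822.

\bibitem{Unt} Unterberger, J. (2008). A central limit theorem for the rescaled L\'evy area of two-dimensional fractional Brownian motion with Hurst index $H<1/4$. Preprint.

\end{thebibliography}
\end{document}
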